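\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\V}{{\cal V}}
\newcommand{\E}{{\cal E}}
\newcommand{\Sh}{{\cal S}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\large\bf All-Genus Correlation Functions in\\[2mm]
Two-Dimensional Dilaton Gravity}\\[12mm]
{\bf Abstract}\\[5mm]
\parbox{13cm}{\hspace{5mm}
Correlation functions of positive chirality operators in two-dimensional
dilaton gravity without matter are obtained in closed form, for any
number $n\ge2$ of operators and any number of handles. They are nonzero,
contrary to an earlier selection rule. Each is shown to be a product of
leg factors and the volume of a moduli space of flat surfaces with
conical points. The recursion relation known for these volumes is solved
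by free fermions. This reduces every such correlation function to a
finite sum of one-dimensional integrals of explicit polynomials.}
\end{center}
\newpage
%
%%%%%%%  Introduction  %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
Dilaton gravity in two dimensions has been a testing ground for quantum
gravity since the black hole model of ref.\ \cite{CGHS}. Its conformally
invariant version \cite{BICA} is a free field theory perturbed by an
exponential of null momentum, so the techniques of Liouville theory
\cite{GOULI} apply to it. Matsumura, Sakai, Tanii and Uchino \cite{MSTU}
used them to compute correlation functions on the sphere. For the theory
without matter ($N=0$) they gave the $n$-point function in which exactly
one operator has negative chirality. Their calculation needs a regulator
and an analytic continuation in the number $s$ of cosmological term
insertions, and they concluded that all other chirality assignments give
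zero. They left open higher topologies, as well as a description like
the free fermions of the $c=1$ matrix model \cite{DIMOPL}.
\par
Here we compute the correlation functions of $n\ge2$ positive chirality
operators in the $N=0$ theory on surfaces with any number $h$ of handles.
The path integral needs no regulator and no continuation in $s$. It is
positive, so the selection rule of ref.\ \cite{MSTU} fails in this
sector. We first show that the free field measure equals Veech's measure
on the space of flat surfaces with conical points \cite{VEECH}, times a
ratio of gamma functions for each operator. We then evaluate the total
volume as a correlation function of free fermions. The result is given
in eqs.\ (\ref{closed}) and (\ref{final}). Only one value of $h$
contributes at given momenta, so it is exact to all orders of the
topological expansion.
\par
Several ingredients are known. The solvability of a null exponential is
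discussed in ref.\ \cite{HESW}, and the reduction of dilaton gravity to
an integral over flat metrics was used on the torus in ref.\ \cite{DGH}.
The cancellation of two bosons against the ghosts on a flat surface goes
back to the light-cone string \cite{DHGI}. On the sphere, our identity
of measures amounts to Varchenko's determinant formula \cite{VAR}.
The volumes were computed on the sphere by McMullen, for angles below
$2\pi$, and studied for general angles by Nguyen \cite{MCM}. For all
genera the best result we know is Sauvaget's recursion over graphs
\cite{SAU}, whose vertex was evaluated in ref.\ \cite{CSS}. Volumes for
hyperbolic cone surfaces have recently been written as graph sums of
intersection numbers, with explicit small-area limits on the torus
\cite{TWZ}. To our knowledge the flat volumes have not been given in
closed form for general $h$, nor identified with these correlation
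functions.
\par
Our solution of the recursion adapts the operators and the dressing
method of Okounkov and Pandharipande \cite{OP}. It includes a fermion
operator for the vertex of ref.\ \cite{CSS}, of the kind asked for
there. Related Fock space methods have been applied to leaky Hurwitz
numbers \cite{LEAKY}. For quadratic differentials, whose holonomy is
$\pm1$, the analogous ``completed'' volumes have been identified with
intersection numbers \cite{MOPR} and related to the KdV hierarchy
\cite{KDV}. The case $k=2$ of the auxiliary lattice used below may
overlap with that work. Our result concerns $k\to\infty$.
\par
%
%%%%%%%  The model  %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
We start from the $N=0$ action of ref.\ \cite{MSTU},
\begin{equation}
S=\frac1{8\pi}\int d^2z\sqrt{\hat g}\left[(\partial\hat\chi)^2
-2\sqrt2\,\hat R\hat\chi-(\partial\hat\Omega)^2\right]
+\frac\mu\pi\int d^2z\sqrt{\hat g}\,
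\e^{(\hat\Omega-\hat\chi)/\sqrt2},
\end{equation}
with $\mu>0$ and the usual ghosts. Setting
$\hat\chi=-\sqrt2\sigma-Y/\sqrt2$ and
$\hat\Omega=\sqrt2\sigma-Y/\sqrt2$ gives
\begin{equation}
S=\frac1{4\pi}\int d^2z\sqrt{\hat g}
\left[2\,\partial\sigma\cdot\partial Y+\hat RY+2\hat R\sigma\right]
+\frac\mu\pi A,\qquad A=\int d^2z\sqrt{\hat g}\,\e^{2\sigma}.
\end{equation}
The exponential $\e^{2(1+\gamma)\sigma+(1-\beta)Y}$ has conformal weight
$1+\gamma\beta$. The two branches $\gamma=0$ and $\beta=0$ of the mass
shell are the positive and the negative chirality. The operators of
interest are therefore
\begin{equation}
O_\alpha=\int d^2z\sqrt{\hat g}\,\e^{2\sigma+(1-\alpha)Y},
\end{equation}
where $\alpha=\sqrt2\beta_\Omega$ in the notation of ref.\ \cite{MSTU}.
\par
We integrate $\sigma$ along the real axis and $Y$ along the imaginary
axis. This contour reproduces the usual free field contractions. The
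action is linear in $Y$, and integrating over $Y$ forces
$\e^{2\sigma}\hat g$ to be flat, with a cone of angle $2\pi\alpha_i$ at
each insertion. The zero mode of $Y$ gives a delta function imposing
\begin{equation}
\alpha_1+\cdots+\alpha_n=\ell,\qquad \ell\equiv2h-2+n .
\label{gb}
\end{equation}
On each punctured Riemann surface this metric is unique up to scale.
Its area is finite exactly when all $\alpha_i>0$, which we assume.
A negative chirality operator would instead open an infinite cylinder.
The coefficient of the delta function is
\begin{equation}
G_h(\alpha_1,\dots,\alpha_n)=\int d\nu\;\e^{-\mu A/\pi},
\label{defG}
\end{equation}
where $d\nu$ is the measure on moduli and scale supplied by the free
fields and the ghosts. This is the quantity $\Gamma(-s)\tilde A$ of
ref.\ \cite{MSTU}, with $s=-\ell$. On the sphere, with
$(z_{n-2},z_{n-1},z_n)=(0,1,\infty)$, it reads
\begin{equation}
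G_0=\Gamma(n-2)\int\prod_{i=1}^{n-3}d^2z_i
\prod_{i<j<n}|z_i-z_j|^{2(\alpha_i+\alpha_j-2)}
\Bigl(\frac\mu\pi\int d^2w\prod_{i<n}|w-z_i|^{2\alpha_i-2}\Bigr)^{2-n}.
\label{sphere}
\end{equation}
The integrand is positive. Since $s$ is a fixed negative integer, this
sector cannot be reached from nonnegative integers $s$ by continuation
in the momenta.
\par
%
%%%%%%%  The measure  %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
We compute $d\nu$ for all $h$ by sewing three-punctured spheres
\cite{SEW}. Suppose for the moment that no nonempty proper subset of the
$\alpha_i$ has an integer sum. Take a trivalent graph with $\ell$
vertices $v$ and $3h-3+n$ internal edges $e$. The two ends of an edge
carry momenta $(\gamma_e,\beta_e)$ and $(-\gamma_e,-\beta_e)$, with
$\gamma_e$ imaginary and $\beta_e$ real. The legs carry $(0,\alpha_i)$.
On the sphere $v$ the flat metric is $\lambda_v|\omega|^2$, where
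\begin{equation}
\omega=z^{\beta_1-1}(1-z)^{\beta_2-1}dz,\qquad
\beta_1+\beta_2+\beta_3=1,
\label{pants}
\end{equation}
and the zero mode of $\sigma$ has weight
$\lambda_v^{\gamma_1+\gamma_2+\gamma_3}d\lambda_v$.
\par
The $\beta_e$ measure the flux of $\partial\sigma$ through the cuts. At
fixed fluxes the integrand is a form on moduli space that does not
depend on the local coordinates used for sewing, so these may depend on
$\beta$. For $\beta\notin\mathbb Z$ each puncture has a coordinate $u$,
equal to $z$, $1-z$ or $1/z$ to first order, in which
\begin{equation}
\omega=u^{\beta-1}du
\label{flatcoord}
\end{equation}
up to a constant phase. It is found by integrating $\omega$ term by
term. We sew by $uu'=t_e$, with the propagator
\begin{equation}
\int d\beta_e\,\frac{d\gamma_e}{2\pi i}\,\frac{d^2t_e}{|t_e|^2}\;
b_0\bar b_0\,t_e^{L_0}\,\bar t_e^{\bar L_0},\qquad
L_0=\gamma_e\beta_e+{\rm level}.
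\end{equation}
This normalization agrees with eq.\ (\ref{sphere}). A constant factor
for each handle can be absorbed in the topological expansion parameter.
\par
Consider the sum over oscillator states. The only nonzero bosonic
contraction is between $\sigma$ and $Y$. By Wick's theorem the sum is
the exponential of a sum of chains of contractions. Each chain is either
closed, or has one end on a nonzero mode of the expectation value of
$\partial\sigma$ (or $\bar\partial\sigma$) on one of the spheres. By
eq.\ (\ref{flatcoord}), $2\langle\partial_u\sigma\rangle=(\beta-1)/u$
exactly, so the open chains vanish. For the same reason the metric on
each piece of the sewn surface remains $\lambda_v|\omega|^2$.
The closed chains of the ghosts and the bosons give
\begin{equation}
\left|\frac{\det(1-M_1)}{\det(1-M_0)}\right|^2 .
\label{dets}
\end{equation}
The matrix $M_0$ acts on collections of polar parts
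$\sum_{m\ge1}f_mu^{-m}$, one at each internal puncture. One forms on
each sphere a meromorphic function with these polar parts, keeps the
positive powers of $u$ in its expansions, and rewrites them by $u=t/u'$
as polar parts at the opposite punctures. The matrix $M_1$ is defined in
the same way for vector fields $f(u)\,u\partial_u$ that vanish at the
external punctures.
\par
To compare the two, send a vector field $c$ to the function
$d(\omega(c))/\omega$. This function is single valued, and it is regular
away from the internal punctures. The map commutes with sewing, because
the forms $\omega$ on the two sides of a cut are proportional. Near a
puncture it acts as
\begin{equation}
u^m\cdot u\partial_u\ \longmapsto\ (\beta+m)\,u^m .
\end{equation}
It is thus diagonal and invertible, and it conjugates $M_1$ into $M_0$.
Hence ${\rm tr}\,M_1^r={\rm tr}\,M_0^r$ for all $r$, to every order in
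the $t_e$, and the ratio (\ref{dets}) equals one.
\par
Only the zero modes remain. For an edge from $v$ to $v'$ the integral
over $\gamma_e$ gives
$\delta(\ln\lambda_v-\ln\lambda_{v'}+\beta_e\ln|t_e|^2)$, which says
that the metrics match. We use it to integrate over $|t_e|$. With
$\theta_e=\beta_e\arg t_e$ we obtain
\begin{equation}
d\nu=\prod_vd\lambda_v\prod_e\frac{d\theta_e}{2\beta_e^2}
\prod_{I=1}^hd\beta_I ,
\label{zero}
\end{equation}
where $I$ labels the edges outside a spanning tree.
\par
The area of the sphere $v$, with discs $|u|<r$ removed at its internal
punctures, is
\begin{equation}
A_v-\sum\frac{\pi\lambda_vr^{2\beta}}\beta,\qquad
A_v=\pi\lambda_v\Delta(\beta_1)\Delta(\beta_2)\Delta(\beta_3),\qquad
\Delta(x)\equiv\frac{\Gamma(x)}{\Gamma(1-x)} .
\end{equation}
This is the complex beta integral when all $\beta$ are positive, and its
finite part otherwise. The subtracted terms cancel across each cut, so
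$A=\sum_vA_v$. We now trade $\lambda_v$ for $|A_v|$. The identity
$\Delta(\beta)\Delta(-\beta)=-1/\beta^2$ removes all dependence of the
density on the internal momenta:
\begin{equation}
d\nu=\pi^{h-1}\prod_{i=1}^n|\Delta(1-\alpha_i)|\;d\nu_{\rm V},\qquad
d\nu_{\rm V}=\prod_vd|A_v|\prod_e\frac{d\theta_e}{2\pi}\prod_Id\beta_I .
\label{measure}
\end{equation}
\par
We claim that $d\nu_{\rm V}$ is Veech's measure, which is defined as
follows \cite{VEECH,SAU}. For nonintegral $\alpha_i$, local real
analytic coordinates on the space of flat surfaces are the holonomy in
${\rm U}(1)^{2h}$ and $\ell$ complex periods $Z$, taken up to a common
phase. At fixed holonomy the area is a nondegenerate Hermitian form in
the periods. We choose a basis in which $A=\sum\pm|Z|^2$. The measure is
the Haar probability measure times $\prod d^2Z/\pi$, integrated over the
common phase.
\par
On the sewn surface each sphere has one period $Z_v$, which we normalize
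by $|Z_v|^2=|A_v|$. The holonomy angle around the cut $I$ is
$2\pi\beta_I$. Up to shifts depending only on the $\beta$'s, the angle
$\arg Z_v+\theta_e-\arg Z_{v'}$ vanishes on the spanning tree, and on
the edge $I$ it is the holonomy angle around the corresponding loop.
This change of angles has unit Jacobian. Since
$d^2Z/\pi=d|Z|^2\,d\arg Z/2\pi$, the claim follows.
\par
So far eq.\ (\ref{measure}) holds where all $|t_e|$ are small. To see
that this region is not empty, choose the graph to be a chain that
starts at leg 1, passes through $h$ pairs of parallel edges, and ends in
a tree carrying the other legs. By our assumption the momenta of the
single edges, and the total momentum of each pair, are not integers. In
each pair we may take $\beta_e,\beta_{e'}$ nonintegral and of equal
sign. The only condition on the $t$'s is then
$|t_e|^{\beta_e}=|t_{e'}|^{\beta_{e'}}$, which has arbitrarily small
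solutions. The two measures are therefore related by
eq.\ (\ref{measure}) on an open set. Both are real analytic and the
moduli space is connected, so the relation holds everywhere. Both
densities are continuous in $\alpha$ at fixed moduli, so it holds for
all nonintegral $\alpha_i>0$.
\par
%
%%%%%%%  Volumes and free fermions  %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
We next state what we need about the total volume. Let $[z^j]$ denote
the coefficient of $z^j$, and put
\begin{equation}
\Sh(z)=\frac{\sinh(z/2)}{z/2},\qquad
F_h(a;b_1,\dots,b_r)=[z^{2h}]\;\e^{az\Sh'(z)/\Sh(z)}\,
\frac{\prod_i\Sh(b_iz)}{\Sh(z)^{2h+r}} .
\label{vertex}
\end{equation}
This is the top degree part of the polynomial in Theorem 1.1 of
ref.\ \cite{CSS}. For positive $\alpha_i$ obeying eq.\ (\ref{gb}),
continuous piecewise polynomials $\V_h$ are defined by the recursion
\begin{equation}
\V_h(\alpha)=\sum_\Gamma\frac{(-\alpha_1)^{\ell_0-1}}{|{\rm Aut}\,\Gamma|}
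\int d\beta\;F_{h_0}(\alpha_1;\alpha_{(0)},\beta)
\prod_e\beta_e\prod_{v\ne0}\V_{h_v}(\alpha_{(v)},\beta_{(v)}).
\label{rec}
\end{equation}
The sum is over connected graphs of total genus $h$ in which leg 1 is
attached to a central vertex $0$ and every edge joins $0$ to another
vertex. The graph without edges is included. A vertex of genus $h_v$ and
valence $n_v$ must have $\ell_v=2h_v-2+n_v>0$. We write $\alpha_{(v)}$
for the legs at $v$ other than leg 1, and $\beta_{(v)}$ for the edges at
$v$. The integral is over $\beta_e>0$, with a delta function imposing
eq.\ (\ref{gb}) at each $v\ne0$.
\par
In our normalization Sauvaget's theorem (ref.\ \cite{SAU}, Theorem 0.2,
Corollary 0.4 and sections 1.3, 1.5) states that, for $n\ge2$,
\begin{equation}
\int d\nu_{\rm V}\,\e^{-A}=(-1)^{h+n-1}\,
{\rm sgn}\Bigl(\prod_i\sin\pi\alpha_i\Bigr)\,\V_h(\alpha)
\label{sauvaget}
\end{equation}
for all rational $\alpha$ without integer entries, and for almost all
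real $\alpha$.
\par
To solve eq.\ (\ref{rec}) we put the momenta on a lattice
$\epsilon\mathbb Z$, with $\epsilon=1/k$ and $k$ a positive integer.
Consider free fermions with one-particle states $\ket E=x^{E-1/2}$,
$E\in\epsilon(\mathbb Z+\frac12)$, and energy $D=x\partial_x+\frac12$.
In the vacuum $\ket0$ the levels $E<0$ are filled. A hat denotes the
normal ordered bilinear of a one-particle operator. Hats preserve
commutators up to additive constants. Define
\begin{equation}
J_m=\widehat{x^m},\qquad
\E_m(z)=\bigl(x^{m/2}\e^{zD}x^{m/2}\bigr)^{\wedge}
+\frac{\delta_{m,0}}{\epsilon z\Sh(\epsilon z)} .
\end{equation}
For $m>0$ we have $\bra0J_m=0$ and $J_{-m}\ket0=0$. The standard
commutators \cite{OP} and the bosonization formula at zero charge are
\begin{gather}
[J_{-m},J_p]=\frac m\epsilon\,\delta_{m,p},\qquad
[\E_m(z),J_p]=pz\,\Sh(pz)\,\E_{m+p}(z),\label{comm}\\
\E_m(z)=\frac1{\Sh(\epsilon z)}\sum_{r\ge0}\frac{(\epsilon z)^{r-1}}{r!}
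\sum_{p_1+\cdots+p_r=m}:\prod_{i=1}^r\Sh(p_iz)J_{p_i}:\,,
\label{boson}
\end{gather}
where the $p_i$ are nonzero elements of $\epsilon\mathbb Z$.
\par
With a formal parameter $\eta$ and a positive
$\alpha\in\epsilon\mathbb Z$, let
\begin{align}
W_\alpha&=\sum_{j\ge0}(-\alpha\eta)^j\,[z^j]\;
\e^{\alpha z\Sh'(z)/\Sh(z)}\,\Sh(z)^{-j-1}\,\E_{\alpha-j}(z)
\label{W1}\\
&=\sum_{h,r\ge0}(-\alpha\eta)^{2h-1+r}\,\frac{\epsilon^{r-1}}{r!}
\sum_pF^\epsilon_h(\alpha;p_1,\dots,p_r):J_{p_1}\cdots J_{p_r}: .
\label{W2}
\end{align}
The second line follows from eq.\ (\ref{boson}), with $j=2h-1+r\ge0$ and
$\sum p_i=\alpha-j$. The function $F_h^\epsilon$ is given by
eq.\ (\ref{vertex}) with an extra factor $1/\Sh(\epsilon z)$. Thus
$W_\alpha$ generates the central vertices of eq.\ (\ref{rec}).
\par
The main observation is that $W_\alpha$ comes from a simple one-particle
operator, $X^\alpha=\exp\alpha(\ln x-\eta\partial_x)$. Explicitly,
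\begin{equation}
(X^\alpha f)(x)=\exp\Bigl(\int_0^\alpha dy\,\ln(x-\eta y)\Bigr)
f(x-\alpha\eta),
\label{defX}
\end{equation}
expanded in powers of $\eta/x$. With $\xi=-\alpha\eta/x$ this gives
\begin{equation}
X^\alpha x^p=x^{p+\alpha}(1+\xi)^p
\exp\alpha\Bigl[\frac{1+\xi}\xi\ln(1+\xi)-1\Bigr].
\end{equation}
Write the coefficient of $x^{p+\alpha}\xi^j$ as a residue and substitute
$\xi=\e^z-1=z\e^{z/2}\Sh(z)$. The square bracket becomes
$z/2+z\Sh'/\Sh$, and the coefficient is
\begin{equation}
[z^j]\;\e^{\alpha z\Sh'/\Sh}\,\Sh^{-j-1}\,
\e^{z(p+\frac12+\frac{\alpha-j}2)} .
\end{equation}
Comparison with eq.\ (\ref{W1}) shows that $W_\alpha$ equals
$\widehat{X^\alpha}$ up to a constant.
\par
From eq.\ (\ref{defX}) we read off, for real $\alpha$ and $\alpha'$,
\begin{equation}
X^\alpha X^{\alpha'}=X^{\alpha+\alpha'},\qquad
[x,X^\alpha]=\eta\alpha X^\alpha,\qquad X=x-\eta D+O(\eta^2).
\end{equation}
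The operator $D'=(x-X)/\eta$ therefore obeys
$[D',X^\alpha]=\alpha X^\alpha$. It equals $D$ plus terms that lower the
power of $x$. Since $(D-\frac12)x^{-j}=-jx^{-j}$, the equation
$D'\phi=\frac12\phi$ has a unique solution
$\phi=1+\sum_{j\ge1}\phi_j(\eta/x)^j$. Define $U$ by
$U^{-1}x^p=X^p\phi$. Then $U^{-1}x^\alpha=X^\alpha U^{-1}$ and
$U^{-1}D=D'U^{-1}$. Using $x=X+\eta D'$ we find
\begin{equation}
UX^\alpha U^{-1}=x^\alpha,\qquad UxU^{-1}=x+\eta D .
\label{conj}
\end{equation}
The term of order $\eta^j$ in $U$ lowers the energy by $j$, with a
coefficient polynomial in $E$. Hence $\hat U\equiv\exp\widehat{\ln U}$
is well defined order by order, and $\hat U\ket0=\ket0$.
\par
Eq.\ (\ref{conj}) implies $\hat UW_\alpha\hat U^{-1}=J_\alpha+c_\alpha$
for some constant $c_\alpha$. To fix it, note that
$[J_1,\E_m(z)]=-z\Sh(z)\E_{m+1}(z)$. Inserted in eq.\ (\ref{W1}), this
shifts $j$ by one and gives $[J_1,W_\alpha]=\eta\alpha W_\alpha$,
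constant terms included. Conjugation by $\hat U$ turns this into
$[J_1+\eta\hat D,J_\alpha]=\eta\alpha(J_\alpha+c_\alpha)$. The left side
is $\eta\alpha J_\alpha$, so $c_\alpha=0$. We conclude that
\begin{equation}
\bra0\hat U\,W_\alpha=\bra0J_\alpha\,\hat U=0 .
\label{ward}
\end{equation}
\par
Now define $\V^\epsilon$ through the connected part
\begin{equation}
\bra0\hat UJ_{\alpha_1}\cdots J_{\alpha_n}\ket0_c
=\epsilon^{-1}\,\eta^{\alpha_1+\cdots+\alpha_n}\,
\alpha_1\cdots\alpha_n\,\V^\epsilon(\alpha).
\label{cumulant}
\end{equation}
By eq.\ (\ref{ward}), every
$\bra0\hat UW_{\alpha_1}J_{\alpha_2}\cdots J_{\alpha_n}\ket0$ vanishes,
and so does its connected part. Insert eq.\ (\ref{W2}). The term
$(h,r)=(0,1)$ gives the function (\ref{cumulant}). In the other terms,
each $J_p$ with $p<0$ is contracted with some $J_{\alpha_i}$ and gives
$\alpha_i/\epsilon$. This is a leg at the central vertex. Each $J_p$
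with $p=\beta_e>0$ enters a connected function (\ref{cumulant}). This is
an edge to an outer vertex, with weight $\beta_e$. Divide by the
prefactor in eq.\ (\ref{cumulant}). The remaining power of $\epsilon$ is
the number of edges minus the number of outer vertices, which is the
number of independent $\beta_e$.
\par
We obtain exactly eq.\ (\ref{rec}), with $F^\epsilon$ in place of $F$
and Riemann sums of mesh $\epsilon$ in place of the integrals. Induction
on $\sum\alpha_i$ shows that $\V^\epsilon$ vanishes unless
eq.\ (\ref{gb}) holds for some $h\ge0$. The integrands are continuous
piecewise polynomials on bounded domains, so the same induction gives
$\V^\epsilon=\V_h+O(\epsilon)$ uniformly.
\par
%
%%%%%%%  Correlation functions  %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
It remains to evaluate eq.\ (\ref{cumulant}). Moving $\hat U$ to the
right replaces each $J_\alpha$ by $\hat B_\alpha$ plus a constant, where
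$B_\alpha=Ux^\alpha U^{-1}$. The constants drop out of connected
functions with $n\ge2$. For a positive integer $\alpha$,
eq.\ (\ref{conj}) gives $B_\alpha=(x+\eta D)^\alpha$. The coefficient of
$\eta^j$ in $B_\alpha\ket E$ is then the complete symmetric polynomial
of degree $j$ in $E,E+1,\dots,E+m$, where $m=\alpha-j$. This is the
divided difference of $E^\alpha$ at these points, which equals
$(\alpha!/m!)\,[z^\alpha]\,\e^{Ez}(\e^z-1)^m$. Therefore
\begin{gather}
B_\alpha\ket E=\sum_{j\ge0}\eta^j\,
P_j\Bigl(\alpha,E+\frac{\alpha-j}2\Bigr)\ket{E+\alpha-j},\nonumber\\
P_j(\alpha,y)=\alpha(\alpha-1)\cdots(\alpha-j+1)\;
[z^j]\;\e^{yz}\,\Sh(z)^{\alpha-j}.
\label{defP}
\end{gather}
At each order in $\eta$ the coefficients on both sides are polynomials
in $\alpha$, so this holds for all $\alpha$. We may now set $\eta=1$.
The volumes are connected fermion correlation functions of powers of a
single operator, $B_\alpha=(x+D)^\alpha$:
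\begin{equation}
\V_h(\alpha)=\lim_{\epsilon\to0}\frac\epsilon{\alpha_1\cdots\alpha_n}
\bra0\hat B_{\alpha_1}\cdots\hat B_{\alpha_n}\ket0_c .
\label{fermion}
\end{equation}
\par
The connected function is a sum of single fermion loops. The propagator
from operator $i$ to operator $i'$ is $\Theta(E)$ if $i<i'$ and
$\Theta(E)-1$ if $i>i'$, where $\Theta$ is the step function. Replacing
$\epsilon\sum_E$ by $\int dE$, we obtain
\begin{align}
\V_h(\alpha)=\frac{-1}{\alpha_1\cdots\alpha_n}
\sum_\tau\sum_{j_1+\cdots+j_n=\ell}\int dE\,\prod_{r=1}^n\,
&P_{j_r}\Bigl(\alpha_{\tau_r},\frac{E_{r-1}+E_r}2\Bigr)\nonumber\\
&\times\bigl[\Theta(E_r)-\Theta(\tau_r-\tau_{r+1})\bigr].
\label{closed}
\end{align}
Here $j_r\ge0$, and $\tau$ runs over the orderings of $1,\dots,n$ with
$\tau_1=1$ and $\tau_{n+1}\equiv1$. The energies are $E_0=E$ and
$E_r=E_{r-1}-\alpha_{\tau_r}+j_r$, so that $E_n=E$. The integrand
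vanishes unless $E<0<E_1$, so the range is finite. We derived
eq.\ (\ref{closed}) for rational $\alpha$. Both sides are continuous, so
it solves eq.\ (\ref{rec}) for all real $\alpha_i>0$.
\par
Finally, $d\nu_{\rm V}$ scales as $A^\ell$, and $\Delta(1-\alpha)$ has
the sign of $\sin\pi\alpha$. Eqs.\ (\ref{defG}), (\ref{measure}) and
(\ref{sauvaget}) then give our main result,
\begin{equation}
G_h(\alpha_1,\dots,\alpha_n)=(-\pi)^{3h-3+n}\,\mu^{2-2h-n}
\prod_{i=1}^n\Delta(1-\alpha_i)\;\V_h(\alpha),
\label{final}
\end{equation}
with $\V_h$ given by eqs.\ (\ref{defP}) and (\ref{closed}). It holds for
all $h\ge0$ and $n\ge2$ with $\ell>0$, at all positive nonintegral
rational momenta obeying eq.\ (\ref{gb}) and at almost all positive real
ones. The leg factors are those found in ref.\ \cite{MSTU} for the other
chirality configuration. Here their poles cancel, in agreement with the
zeros of $\V_h$ found in ref.\ \cite{SAU}. Indeed $E<0<E_1$ requires
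$j_1>\alpha_1$, and such $P_{j_1}$ vanish at integer $\alpha_1$.
\par
We give some special cases. On the sphere $\V_0=1$ for $n=3$, so
$G_0=[\mu\prod_i\Delta(\alpha_i)]^{-1}$. This is also what the
three-point formula of ref.\ \cite{MSTU} for general $N$ gives at $N=0$.
For $n=4$, eq.\ (\ref{rec}) yields
\begin{equation}
G_0=\frac\pi{2\mu^2}\prod_{i=1}^4\Delta(1-\alpha_i)
\Bigl(1-\sum_{j=2}^4|\alpha_1+\alpha_j-1|\Bigr).
\end{equation}
At $\alpha_i=\frac12$ this can be checked directly. The $w$ integral in
eq.\ (\ref{sphere}) is $8|K|^2\,{\rm Im}\,T$, where $K$ is the complete
elliptic integral and $T=iK'/K$. Since $|dT/dz|=\pi/|4z(1-z)K^2|$, the
function $G_0$ is $1/4\mu^2$ times the hyperbolic area $2\pi$ of the
three-punctured sphere, as required.
\par
If $a=\alpha_2+\cdots+\alpha_n<1$, positivity of the energy leaves only
the terms $j=0$ of $B_{\alpha_2},\dots,B_{\alpha_n}$ in
eq.\ (\ref{fermion}). Eq.\ (\ref{comm}) then gives, for every genus,
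\begin{equation}
\V_h=\frac{\Gamma(\ell-a)}{\Gamma(1-a)}\;
[z^{2h}]\;\Sh(z)^{-a}\prod_{i=2}^n\Sh(\alpha_iz).
\label{chamber}
\end{equation}
For $h=1$ this is $(-1)^n(n-1)!$ times the leading small-area
coefficient of the hyperbolic volume in eq.\ (1.5a) of ref.\ \cite{TWZ}.
\par
For two operators with arbitrary momenta $(2h-a,a)$,
eq.\ (\ref{closed}) becomes
\begin{equation}
\V_h=\frac1{a(2h-a)}\sum_{0\le j<a}\int_{-(a-j)/2}^{(a-j)/2}dy\;
P_{2h-j}(2h-a,y)\,P_j(a,y).
\end{equation}
By symmetry we may take $a\le h$. The first cases are
\begin{align}
\V_1&=-a(1-a)^2/24, &&0<a\le1,\nonumber\\
\V_2&=a(1-a)^2(2-a)(3-a)(2+7a-3a^2)/5760, &&0<a\le1,\\
\V_2&=(1-a)^2(2-a)^2(3-a)(31a-9a^2-16)/5760, &&1\le a\le2 .\nonumber
\end{align}
For fixed $0<a<1$ the behavior at large genus follows from
eq.\ (\ref{chamber}). The nearest singularities are at $z_0=\pm2\pi i$,
where $\Sh(z)\simeq1-z/z_0$ and $\Sh(az_0)=\sin(\pi a)/\pi a$. Darboux's
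method gives
\begin{equation}
\V_h(2h-a,a)\simeq(-1)^h\,\frac{2\sin^2\pi a}{\pi^2a}\,
\frac{(2h-2)!}{(2\pi)^{2h}}\qquad(h\to\infty).
\end{equation}
\par
Two limitations should be noted. The exceptional set of momenta in
eq.\ (\ref{final}) is inherited from eq.\ (\ref{sauvaget}). It has
measure zero, and it would be removed by the continuity of the volume
conjectured in ref.\ \cite{SAU}, which we have not proved. We have also
not treated matter fields, or negative chirality operators at higher
genus. The cancellation in eq.\ (\ref{dets}) does not involve the
matter, so we expect the same measure to underlie the models with $N>0$
that describe evaporating black holes.

\end{document}
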